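\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Real Edge of the Symplectic Ginibre Ensemble\\
via the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Akemann, Byun and Kang on the scaling
limit of the symplectic Ginibre ensemble at the two real endpoints of its
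spectrum. For non-negative arguments, the double sum defining the pre-kernel
is, up to a Gaussian factor, the probability $\Prob(Y<X<N)$ for two independent
random variables of Poisson type. The central limit theorem then produces the
Wronskian form of the limit. The same identity bounds the pre-kernel at complex
arguments, and Montel's theorem gives the locally uniform convergence of all
correlation functions. No differential equation and no asymptotic expansion of
a special function is used.

\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 60B20; 60F05
\end{abstract}

\section{Introduction}

Ginibre \cite{Gin} showed that the $2N$ eigenvalues of an $N\times N$ matrix
with independent Gaussian quaternion entries form conjugate pairs
$\zeta_j,\bar\zeta_j$ with the joint law
\begin{equation}\label{Gibbs}
 \frac1{Z_N}\prod_{j<l}|\zeta_j-\zeta_l|^2|\zeta_j-\bar\zeta_l|^2
 \prod_{j=1}^N|\zeta_j-\bar\zeta_j|^2\e^{-N|\zeta_j|^2}\,\dd A(\zeta_j).
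\end{equation}
Here $\dd A(\zeta):=\dd^2\zeta/\pi$, and $Z_N$ normalises the total mass. For
large $N$ the eigenvalues fill the disc $|\zeta|\le\sqrt2$, see \cite{BC}. At
the points $\pm\sqrt2$ they feel both the edge of this disc and the repulsion
from their own conjugates. The limiting Pfaffian point process at these points
is the subject of the first main theorem of Akemann, Byun and Kang
\cite[Theorem~2.1]{ABK}, and our purpose is to give a simpler proof of it. (The
other two parts of \cite{ABK}, on Mittag-Leffler potentials and on Ward's
equation, concern different questions and are not treated here.)

We begin with the existing approaches. At finite $N$ all correlation functions
are determined by a pre-kernel, which is an explicit double sum. This formula
and its limit at the origin are found in the works of Mehta \cite{Mehta} and
Kanzieper \cite{Kan}. The edge kernel was obtained by Akemann and Phillips
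\cite{AP} as a degeneration of an almost-Hermitian kernel. In \cite{ABK} it is
derived from \eqref{Gibbs} by means of a differential equation for the double
sum. An independent derivation by contour integrals is due to Khoruzhenko and
Lysychkin, see \cite{Lys} and the account in \cite[Remark~2.3]{ABK}.

The differential equation has since become the standard tool, see the
monograph \cite{BFbook}. It has been applied to elliptic \cite{BE,BES}, induced
\cite{BCh} and spherical \cite{BF} ensembles, and very recently to products of
matrices \cite{AAL}, where cancellations in the double sum are named as the
obstacle to a direct treatment. In related regimes the sum has also been
analysed through the asymptotics of its individual terms, by Riemann sums
\cite{AP,Kan} or by the Laplace method \cite{BES}.

We observe that near the real axis neither a differential equation nor the
asymptotics of individual terms are needed. At non-negative arguments the
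normalised double sum is exactly a probability. Its limit is therefore a matter
of weak convergence, and the fact that a probability is at most one is the only
estimate required to pass to complex arguments.

The closest precedent for this argument concerns the complex Ginibre ensemble,
whose kernel is a single sum. Ameur, Kang and Makarov \cite[Section~2]{AKM}
derived its edge limit from the normal approximation of the Poisson law, cf.\
the earlier work of Rider \cite{Rider} on the spectral radius. Normal families
of rescaled kernels also appear in \cite{AKM}. To treat the half-integer
indices of the symplectic case, we use the known interpolation of the Poisson
law by the incomplete Gamma function, see, e.g., \cite{Ili}. Our contribution
is the identity \eqref{identity} below, together with the bound \eqref{bound}
that it implies.

\section{Main results}\label{sec:main}

The $k$-point correlation function $\mathbf R_{N,k}$ of \eqref{Gibbs} is
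$N!/(N-k)!$ times the density of $(\zeta_1,\dots,\zeta_k)$ with respect to
$\dd A^{\otimes k}$. At $p=\pm\sqrt2$ we rescale in the direction of the outer
normal and put
\begin{equation*}
 R_{N,k}(z_1,\dots,z_k):=r_N^{2k}\,\mathbf R_{N,k}(p\pm r_Nz_1,\dots,p\pm r_Nz_k),
 \qquad r_N:=\sqrt{2/N},
\end{equation*}
where the sign is that of $p$. For an anti-symmetric function $\kappa$ on
$\C^2$, we abbreviate
\begin{equation*}
 [\kappa](z,w):=\begin{pmatrix}
 \kappa(z,w)&\kappa(z,\bar w)\\ \kappa(\bar z,w)&\kappa(\bar z,\bar w)
 \end{pmatrix}.
\end{equation*}
Finally, let $W(f,g):=fg'-gf'$ and
\begin{equation*}
 f_z(u):=\tfrac12\erfc\big(\sqrt2(z-u)\big)
 =\sqrt{\frac2\pi}\int_{-\infty}^u\e^{-2(z-v)^2}\,\dd v,
 \qquad z\in\C,\quad u\in\R.
\end{equation*}
For real $z$, this is the normal distribution function with mean $z$ and
variance $\frac14$.

\begin{Theorem}[Akemann, Byun and Kang \cite{ABK}]\label{Thm_edge}
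Let $p=\pm\sqrt2$ and $k\ge1$. Uniformly on compact subsets of $\C^k$,
\begin{equation}\label{limit}
 \lim_{N\to\infty}R_{N,k}(z_1,\dots,z_k)=\prod_{j=1}^k(\bar z_j-z_j)\,
 \Pf\Big(\e^{-|z_j|^2-|z_l|^2}\big[\kappa^\R_{\mathrm{edge}}\big](z_j,z_l)\Big)_{j,l=1}^k,
\end{equation}
with the pre-kernel
\begin{equation}\label{kappa edge}
 \kappa^\R_{\mathrm{edge}}(z,w):=\sqrt\pi\,\e^{z^2+w^2}\int_{-\infty}^0W(f_w,f_z)(u)\,\dd u.
\end{equation}
\end{Theorem}

As we recall in Section~\ref{Subsec_SOP}, the finite-$N$ pre-kernel is a
Gaussian factor times the anti-symmetrisation of
\begin{equation}\label{gN}
 g_N(\xi,\eta):=\sum_{0\le m\le n<N}\rho_{n+1/2}(\xi)\,\rho_m(\eta),
 \qquad \rho_s(\xi):=\e^{-\xi^2}\frac{\xi^{2s}}{\Gamma(s+1)}.
\end{equation}
Since $2s$ is always a non-negative integer here, these functions are entire.
To interpret $g_N$, let $\gamma_\sigma$, $\sigma>0$, be a random variable with
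the Gamma density $t^{\sigma-1}\e^{-t}/\Gamma(\sigma)$ on $(0,\infty)$, and set
\begin{equation*}
 F_x(s):=\Prob\big(\gamma_{s+1}>x^2\big),\qquad x\ge0,\quad s>-1.
\end{equation*}

\begin{Proposition}\label{Prop_prob}
For each $x\ge0$, the restrictions of $F_x$ to
$\{-\frac12,\frac12,\frac32,\dots\}$ and to $\{0,1,2,\dots\}$ are the
distribution functions of random variables $X_x$ and $Y_x$ with values in these
respective sets. If $X_x$ and $Y_y$ are taken independent, then
\begin{equation}\label{identity}
 g_N(x,y)=\Prob(Y_y<X_x<N),\qquad x,y\ge0.
\end{equation}
Consequently, for all $N$,
\begin{equation}\label{bound}
 |g_N(\xi,\eta)|\le\e^{2(\im\xi)^2+2(\im\eta)^2},\qquad \xi,\eta\in\C.
\end{equation}
\end{Proposition}

\begin{Remark}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[(i)] The variable $Y_x$ is Poisson with mean $x^2$, and $X_x$ is its
half-integer analogue. In the limit they become independent normal variables
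$U$ and $V$ with distribution functions $f_z$ and $f_w$. This explains the
Wronskian: for real $z$, $w$, the integral in \eqref{kappa edge} equals
\[
 \Prob(V<U<0)-\Prob(U<V<0).
\]

\item[(ii)] The proof in \cite{ABK} starts from the same double sum. It derives
an inhomogeneous differential equation, finds the limits of the inhomogeneous
terms from Stirling's formula and from the asymptotics of the incomplete Gamma
function at complex arguments, argues separately that the pre-kernels converge,
and verifies that \eqref{kappa edge} gives the unique anti-symmetric solution
of the limiting equation. Here all these steps are replaced by
Proposition~\ref{Prop_prob}, the central limit theorem for i.i.d.\ variables
and Montel's theorem. The limit need not be known in advance.

\item[(iii)] Theorem~\ref{Thm_edge} asserts no rate of convergence, and our
argument gives none. For the correction of order $N^{-1/2}$, obtained from the
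differential equation, see \cite{BE}.
\end{enumerate}
\end{Remark}

\section{Scaling limit at the real edge}

Section~\ref{Subsec_SOP} contains nothing new: it verifies the classical
finite-$N$ formula in our normalisation. Proposition~\ref{Prop_prob} and
Theorem~\ref{Thm_edge} are proved in Section~\ref{Subsec_CLT}.

\subsection{Skew-orthogonal polynomials and the pre-kernel}\label{Subsec_SOP}

The points $\xi_j:=\zeta_j/r_N$ have a law of the form \eqref{Gibbs} with the
weight $\e^{-2|\xi|^2}$. On polynomials with real coefficients, consider the
anti-symmetric form
\begin{equation*}
 \langle f|g\rangle:=\int_\C(\bar\xi-\xi)
 \big(f(\xi)g(\bar\xi)-f(\bar\xi)g(\xi)\big)\e^{-2|\xi|^2}\,\dd A(\xi).
\end{equation*}
We use the Pfaffian formula of \cite{Kan}, cf.\ \cite{Mehta}, which states the
following. Suppose that $q_j$ has degree $j$, that $\langle q_i|q_j\rangle=0$
whenever $i-j$ is even, and that
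$\langle q_{2n+1}|q_{2m}\rangle=s_n\delta_{nm}$ with $s_n\ne0$. Then the
$k$-point correlation function of the $\xi_j$ is
\begin{equation}\label{Pf}
 \prod_{j=1}^k(\bar\xi_j-\xi_j)\,
 \Pf\Big(\e^{-|\xi_j|^2-|\xi_l|^2}[\kappa_N](\xi_j,\xi_l)\Big)_{j,l=1}^k,
\end{equation}
where
\begin{equation*}
 \kappa_N(\xi,\eta):=\sum_{n=0}^{N-1}
 \frac{q_{2n+1}(\xi)q_{2n}(\eta)-q_{2n}(\xi)q_{2n+1}(\eta)}{s_n}.
\end{equation*}

Put $e_j(\xi):=\xi^j/\Gamma(\frac j2+1)$. By rotational symmetry,
$\langle e_i|e_j\rangle=0$ unless $|i-j|=1$. By the duplication formula,
\begin{equation*}
 \langle e_j|e_{j-1}\rangle
 =\frac{2\int_\C|\xi|^{2j}\e^{-2|\xi|^2}\,\dd A(\xi)}{\Gamma(\frac j2+1)\Gamma(\frac{j+1}2)}
 =\frac{2^{-j}j!}{2^{-j}j!\sqrt\pi}=\frac1{\sqrt\pi}.
\end{equation*}
Hence $q_{2n+1}:=e_{2n+1}$ and $q_{2n}:=e_0+e_2+\dots+e_{2n}$ have the required
properties with $s_n=1/\sqrt\pi$; for $m>n$ the contributions of $e_{2n}$ and
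$e_{2n+2}$ to $\langle q_{2n+1}|q_{2m}\rangle$ cancel. As
$e_j(\xi)=\e^{\xi^2}\rho_{j/2}(\xi)$, we arrive at
\begin{equation}\label{kappaN}
 \kappa_N(\xi,\eta)=\sqrt\pi\,\e^{\xi^2+\eta^2}\big(g_N(\xi,\eta)-g_N(\eta,\xi)\big).
\end{equation}

\subsection{Normal approximation of the pre-kernel}\label{Subsec_CLT}

If $2\sigma$ is a positive integer, then $\gamma_\sigma$ is distributed as a sum
of $2\sigma$ independent copies of $\gamma_{1/2}$, which has mean and variance
$\frac12$. The central limit theorem thus gives
\begin{equation}\label{CLT}
 \sup_{t\in\R}\left|\Prob\left(\frac{\gamma_\sigma-\sigma}{\sqrt\sigma}>t\right)
 -\frac12\erfc\left(\frac t{\sqrt2}\right)\right|\to0,
 \qquad \sigma\to\infty,\quad 2\sigma\in\mathbb N,
\end{equation}
where the convergence is uniform because the normal distribution function is
continuous.

\begin{proof}[Proof of Proposition~\ref{Prop_prob}]
We have $F_x(0)=\e^{-x^2}=\rho_0(x)$, and for $s>0$ an integration by parts
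shows that
\begin{equation*}
 F_x(s)=\frac1{\Gamma(s+1)}\int_{x^2}^\infty t^s\e^{-t}\,\dd t=\rho_s(x)+F_x(s-1).
\end{equation*}
So $F_x$ is non-negative and non-decreasing along each of the two sets, and it
tends to $1$ along them by \eqref{CLT}. This defines $X_x$ and $Y_x$, with
\begin{equation*}
 \Prob\big(X_x=n+\tfrac12\big)=\rho_{n+1/2}(x),\qquad
 \Prob(Y_x=m)=\rho_m(x),\qquad n,m=0,1,2,\dots.
\end{equation*}
The event $Y_y<X_x<N$ occurs precisely when $Y_y=m$ and $X_x=n+\frac12$ for
some integers $0\le m\le n<N$. Comparing with \eqref{gN}, we obtain
\eqref{identity}.

Since $|\xi|^2-\re(\xi^2)=2(\im\xi)^2$, we have
$|\rho_s(\xi)|=\e^{2(\im\xi)^2}\rho_s(|\xi|)$. By the triangle inequality,
\begin{equation*}
 |g_N(\xi,\eta)|\le\e^{2(\im\xi)^2+2(\im\eta)^2}\,g_N(|\xi|,|\eta|).
\end{equation*}
The last factor is a probability, and \eqref{bound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_edge}]
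The law \eqref{Gibbs} is unchanged when all $\zeta_j$ change sign, so $R_{N,k}$
is the same for both values of $p$. We take $p=\sqrt2$, in which case $R_{N,k}$
is \eqref{Pf} evaluated at $\xi_j=\sqrt N+z_j$. We claim that, locally
uniformly on $\C^2$,
\begin{equation}\label{claim}
 g_N\big(\sqrt N+z,\sqrt N+w\big)\to g(z,w):=\int_{-\infty}^0f_w(u)f_z'(u)\,\dd u.
\end{equation}
The function $g$ is entire, being the integral of
$\frac2\pi\e^{-2(z-u)^2-2(w-v)^2}$ over the wedge $\{v<u<0\}$.

\smallskip
\emph{Real arguments.} Fix $z,w\in\R$, and let $N$ be so large that
$x:=\sqrt N+z$ and $y:=\sqrt N+w$ are positive. Put
\begin{equation*}
 U_N:=\frac{X_x-N}{2\sqrt N},\qquad V_N:=\frac{Y_y-N}{2\sqrt N}.
\end{equation*}
For fixed $u\in\R$, let $\sigma-1$ be the largest element of
$\frac12+\mathbb Z$ not exceeding $N+2u\sqrt N$. Then
$\sigma=N+2u\sqrt N+O(1)$, whence $(x^2-\sigma)/\sqrt\sigma\to2(z-u)$. By the
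definition of $X_x$ and \eqref{CLT},
\begin{equation}\label{one variable}
 \Prob(U_N\le u)=\Prob\big(\gamma_\sigma>x^2\big)
 \to\tfrac12\erfc\big(\sqrt2(z-u)\big)=f_z(u).
\end{equation}
Replacing $\frac12+\mathbb Z$ by $\mathbb Z$, we get
$\Prob(V_N\le u)\to f_w(u)$ in the same way. By independence, $(U_N,V_N)$
converges in distribution to a pair $(U,V)$ with density $f_z'(u)f_w'(v)$. The
boundary of the wedge is a null set for this density, so \eqref{identity} yields
\begin{equation*}
 g_N(x,y)=\Prob(V_N<U_N<0)\to\Prob(V<U<0)=g(z,w).
\end{equation*}

\emph{Complex arguments.} By \eqref{bound}, the entire functions on the left of
\eqref{claim} are bounded in modulus by $\e^{2(\im z)^2+2(\im w)^2}$. By
Montel's theorem, each subsequence has a further subsequence converging locally
uniformly on $\C^2$. Its limit is entire and agrees with $g$ on $\R^2$, so it
has the same Taylor series at the origin and equals $g$. This proves
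\eqref{claim}.

\smallskip
\emph{Correlation functions.} Write
\begin{align*}
 \Psi_N(z,w)&:=\sqrt\pi\,\Big(g_N\big(\sqrt N+z,\sqrt N+w\big)
 -g_N\big(\sqrt N+w,\sqrt N+z\big)\Big),\\
 \Psi(z,w)&:=\sqrt\pi\,\big(g(z,w)-g(w,z)\big)
 =\e^{-z^2-w^2}\kappa^\R_{\mathrm{edge}}(z,w).
\end{align*}
Insert \eqref{kappaN} into \eqref{Pf}, and remove the exponentials with the rule
$\Pf(DAD)=\det D\cdot\Pf A$ for diagonal $D$. The two entries of $D$ belonging
to $\xi_j=\sqrt N+z_j$ have the product
\[
 \e^{\xi_j^2-|\xi_j|^2}\,\e^{\bar\xi_j^2-|\xi_j|^2}
 =\e^{(\xi_j-\bar\xi_j)^2}=\e^{(z_j-\bar z_j)^2}.
\]
Therefore
\begin{equation}\label{RNk}
 R_{N,k}(z_1,\dots,z_k)=\prod_{j=1}^k(\bar z_j-z_j)\,\e^{(z_j-\bar z_j)^2}
 \cdot\Pf\big([\Psi_N](z_j,z_l)\big)_{j,l=1}^k.
\end{equation}
By the same rule, the right-hand side of \eqref{limit} is that of \eqref{RNk}
with $\Psi$ in place of $\Psi_N$. Since $\Psi_N\to\Psi$ locally uniformly by
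\eqref{claim}, and a Pfaffian is a polynomial in its entries, the theorem
follows.
\end{proof}

\begin{Remark}[other points of the real axis]
The proof also applies to the rescaling $\zeta=p_N+r_Nz$ about real points with
$b:=p_N/r_N\to\infty$. Take $x=b+z$, $y=b+w$, and define $U_N$ and $V_N$ with
$b^2$ in place of $N$. Then \eqref{one variable} is unchanged, and the event in
\eqref{identity} reads $V_N<U_N<(N-b^2)/(2b)$. If the last quantity tends to
$a\in(-\infty,\infty]$, we obtain \eqref{limit} with the integral in
\eqref{kappa edge} taken over $(-\infty,a)$. This covers the moving points
$p_N=\sqrt2-ar_N$ of \cite[Remark~2.3]{ABK}. It also covers every fixed
$p\in(0,\sqrt2)$, for which $a=\infty$. In that case $U-V$ is normal with mean
$z-w$ and variance $\frac12$, so that $\Prob(V<U)-\Prob(U<V)=\erf(z-w)$, and we
recover the known bulk pre-kernel $\sqrt\pi\,\e^{z^2+w^2}\erf(z-w)$.
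\end{Remark}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{ABK}
Akemann G., Byun S.-S., Kang N.-G., Scaling limits of planar symplectic
ensembles, \textit{SIGMA} \textbf{18} (2022), 007, 40~pages, arXiv:2106.09345.

\bibitem{AP}
Akemann G., Phillips M.J., The interpolating Airy kernels for the $\beta=1$ and
$\beta=4$ elliptic Ginibre ensembles, \textit{J.~Stat. Phys.} \textbf{155}
(2014), 421--465, arXiv:1308.3418.

\bibitem{AKM}
Ameur Y., Kang N.-G., Makarov N., Rescaling Ward identities in the random normal
matrix model, \textit{Constr. Approx.} \textbf{50} (2019), 63--127,
arXiv:1410.4132.

\bibitem{AAL}
Atacan C., Ayg\"un N., Lee Y.-W., Scaling limits for products of induced
symplectic Ginibre matrices, arXiv:2611.25885.

\bibitem{BC}
Benaych-Georges F., Chapon F., Random right eigenvalues of Gaussian quaternionic
matrices, \textit{Random Matrices Theory Appl.} \textbf{1} (2012), 1150009,
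18~pages, arXiv:1104.4455.

\bibitem{BCh}
Byun S.-S., Charlier C., On the almost-circular symplectic induced Ginibre
ensemble, arXiv:2206.06021.

\bibitem{BE}
Byun S.-S., Ebke M., Universal scaling limits of the symplectic elliptic Ginibre
ensemble, \textit{Random Matrices Theory Appl.} \textbf{12} (2023),
arXiv:2108.05541.

\bibitem{BES}
Byun S.-S., Ebke M., Seo S.-M., Wronskian structures of planar symplectic
ensembles, \textit{Nonlinearity} \textbf{36} (2023), 809--844, arXiv:2110.12196.

\bibitem{BF}
Byun S.-S., Forrester P.J., Spherical induced ensembles with symplectic symmetry,
\textit{SIGMA} \textbf{19} (2023), 033, 28~pages, arXiv:2209.01934.

\bibitem{BFbook}
Byun S.-S., Forrester P.J., Progress on the study of the Ginibre ensembles,
\textit{KIAS Springer Series in Mathematics}, Vol.~3, Springer, Singapore, 2025.

\bibitem{Gin}
Ginibre J., Statistical ensembles of complex, quaternion, and real matrices,
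\textit{J.~Math. Phys.} \textbf{6} (1965), 440--449.

\bibitem{Ili}
Ilienko A., Continuous counterparts of Poisson and binomial distributions and
their properties, arXiv:1303.5990.

\bibitem{Kan}
Kanzieper E., Eigenvalue correlations in non-Hermitean symplectic random
matrices, \textit{J.~Phys.~A: Math. Gen.} \textbf{35} (2002), 6631--6644,
arXiv:cond-mat/0109287.

\bibitem{Lys}
Lysychkin S., Complex eigenvalues of high dimensional quaternion random matrices,
Ph.D.~Thesis, Queen Mary University of London, 2021.

\bibitem{Mehta}
Mehta M.L., Random matrices, 2nd ed., Academic Press, Boston, MA, 1991.

\bibitem{Rider}
Rider B., A limit theorem at the edge of a non-Hermitian random matrix ensemble,
\textit{J.~Phys.~A: Math. Gen.} \textbf{36} (2003), 3401--3409.

\end{thebibliography}
\end{document}
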